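\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
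\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rado's criterion for diagonal systems]{A short proof of Rado's
criterion for systems of diagonal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman proved that Rado's columns condition characterises partition
regularity for sufficiently non-singular systems of diagonal equations of
degree $k$. We give a short proof, under the same hypothesis, which uses
neither the arithmetic regularity lemma nor multiplicatively syndetic sets.
Each variable is placed in its own residue class, chosen by means of the
Hales--Jewett theorem, and this linearises the whole system in one step.
The argument also counts monochromatic solutions and recovers Chapman's
density theorem.
\end{abstract}

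\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a system of equations \emph{partition regular} if every finite
colouring of $\N$ has a colour class containing a solution. A solution is
\emph{non-trivial} if its entries are distinct, and the system is
\emph{non-trivially partition regular} if the monochromatic solution can
always be taken to be non-trivial. Rado \cite[Satz IV]{Rado} showed that a
linear system $\vM\vy=\vzero$ with integer coefficients is partition regular
precisely when $\vM$ has the following property.

\begin{definition}[Columns condition]
A rational matrix with columns $\vc_1,\ldots,\vc_s$ obeys the \emph{columns
condition} if $\{1,\ldots,s\}$ can be partitioned into sets
$J_1,\ldots,J_l$ so that each sum $\sum_{j\in J_t}\vc_j$ is a rational
linear combination of the columns indexed by $J_1\cup\cdots\cup J_{t-1}$.
For $t=1$ this means that the sum vanishes.
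\end{definition}

Chow, Lindqvist, and Prendiville \cite{CLP} extended Rado's criterion to a
single diagonal equation in sufficiently many $k$th powers, and Chapman
\cite{Chapman} went on to treat systems. Our purpose is to give a simpler
proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Chapman}}]\label{thmMain}
Let $k\ge2$, and let $\vM=(a_{i,j})$ be an $n\times s$ integer matrix with
the following property:
\begin{enumerate}[\upshape(I)]
\item for each $d\ge1$, the supports of any $d$ linearly independent vectors
in the rational row space of $\vM$ together cover at least $dk^2+1$
coordinates.
\end{enumerate}
Then the columns condition for $\vM$ is necessary and sufficient for the
non-trivial partition regularity of
\begin{equation}\label{eqnSys}
a_{i,1}x_1^k+\cdots+a_{i,s}x_s^k=0\qquad(1\le i\le n).
\end{equation}
\end{theorem}

With no extra work, our argument gives a counting version. Such counts were
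obtained for single equations by Prendiville \cite{Pre} and by Chapman and
Chow \cite{CC}.

\begin{theorem}[Counting monochromatic solutions]\label{thmCount}
Let $k\ge2$ and $r\in\N$. Suppose that $\vM\in\Z^{n\times s}$ has rank $n$
and obeys both {\upshape(I)} and the columns condition. If $X$ is
sufficiently large, then every $r$-colouring of $\{1,\ldots,X\}$ has
$\gg_{k,r,\vM}X^{s-kn}$ non-trivial monochromatic solutions to
\eqref{eqnSys}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMain} given Theorem \ref{thmCount}]
The case $\vM=\vzero$ is trivial. Deleting redundant rows affects neither
the hypotheses nor the solutions, so sufficiency follows from Theorem
\ref{thmCount}. Necessity is an observation of Lefmann \cite{Lef}. If
\eqref{eqnSys} is partition regular and $\chi$ is a finite colouring, then
the colouring $x\mapsto\chi(x^k)$ produces a $\chi$-monochromatic solution
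to $\vM\vy=\vzero$. Rado's theorem then gives the columns condition.
\end{proof}

\subsection{Density regularity}
The same lemmas give the density companion of Theorem \ref{thmMain}.

\begin{theorem}[{\cite[Theorem 1.4]{Chapman}}]\label{thmDens}
Let $k\ge2$ and $0<\delta\le1$. Suppose that $\vM\in\Z^{n\times s}$ has rank
$n$, obeys {\upshape(I)}, and has columns summing to $\vzero$. If $X$ is
sufficiently large, then every subset of $\{1,\ldots,X\}$ of size at least
$\delta X$ contains $\gg_{\delta,k,\vM}X^{s-kn}$ non-trivial solutions to
\eqref{eqnSys}.
\end{theorem}

\subsection{The method and earlier work}
The $W$-trick substitutes $x^k=Wy+b$, where $W$ is highly divisible and
$b\ne0$, so that $y$ ranges over a pseudorandom set. If one value of $b$ is
used for all the variables, then the resulting system is homogeneous only
when the columns of $\vM$ sum to zero. For this reason the arguments of
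\cite{CLP,Chapman} linearise just the variables indexed by $J_1$, and a
mixed system of linear terms and $k$th powers remains. Chapman solves this
using the arithmetic regularity lemma, polynomial Bohr sets, and
multiplicatively syndetic sets, with inductions on the number of colours and
on the number of equations. The related later works \cite{Pre,CC,CPV} also
rely on arithmetic regularity.

We instead write $x_j^k=Wy_j+b_j$ with $\vM\vb=\vzero$, which turns
\eqref{eqnSys} into $\vM\vy=\vzero$. A colouring may behave differently on
different residue classes, so we need a stock of classes rich enough for a
Ramsey argument. Moreover, the constants in that argument must not depend on
$W$. We therefore carry it out in the set of polynomials $P\in\Q[T]$ whose
lowest non-zero coefficient is $1$, and only afterwards specialise to the
residues $P(U^k)$, where $U$ is highly divisible. These residues are
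automatically $k$th powers modulo all powers of $U$. They are also distinct,
so trivial solutions never arise. A second simplification is a pointwise
inequality, Lemma \ref{lemGreedy}, which replaces the matroid partition
theorem and the matrix decomposition of \cite[\S3]{Chapman}.

The other ideas are well known. Lemma \ref{lemDeuber} is a form of Deuber's
theorem \cite{Deuber}, with the usual Hales--Jewett proof (see
\cite{Gun,Sanders}), and the averaging which follows it is in the style of
Frankl, Graham, and R\"odl \cite{FGR}. Transference is due to Green
\cite{Green}, the $W$-trick for powers originates with Browning and
Prendiville \cite{BP}, and our restriction estimate is proved by Bourgain's
method \cite{Bou}. Whole colourings have been transferred before in settings
where one residue class suffices, such as the shifted primes \cite{LP} and
the shifted squares \cite{CLP}. Different classes for different variables
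are commonly used in density versions of Waring's problem \cite{Sal}.

No result of \cite{Chapman} or \cite{CLP} is used. Theorem \ref{thmCount} is
deduced from the Hales--Jewett theorem and three standard estimates from
Waring's problem. In particular, we prove the Fourier decay, restriction,
and dense model statements that \cite{Chapman} quotes from elsewhere.

\subsection{Structure of the paper}
The results we quote are stated in \S\ref{secPrelim}. In
\S\ref{secControl} we show that condition (I) gives Fourier control of the
number of solutions. The Ramsey argument occupies \S\ref{secPoly}. In
\S\ref{secW} we choose the residue classes and show that the $k$th powers
in them are pseudorandom. Theorems \ref{thmCount} and \ref{thmDens} are
proved in \S\ref{secTransfer}.

\section{Notation and preliminaries}\label{secPrelim}

\subsection{Conventions}
From now on we fix $k\ge2$ and a matrix $\vM\in\Z^{n\times s}$ of rank
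$n\ge1$ which obeys (I) and has columns $\vc_1,\ldots,\vc_s$. Implied
constants may depend on $k$ and $\vM$, and any further dependence is shown
by a subscript. We write $[X]:=\{x\in\N:x\le X\}$, $\T:=\R/\Z$, and
$e(\alpha):=\exp(2\pi i\alpha)$. The distance from $\alpha$ to the nearest
integer is $\|\alpha\|$. We fix the exponents
\[
\lambda:=k^2+\frac1n,\qquad p:=k^2+\frac1{2n},\qquad
\eta:=1-\frac p\lambda>0.
\]

\subsection{Fourier analysis}
Our normalisations depend on a large integer $N$. For finitely supported
$f:\Z\to\C$, put
\[
\hat f(\alpha):=\frac1N\sum_yf(y)e(\alpha y),\qquad
\|f\|_*:=\|\hat f\|_\infty+N^{1/p}\|\hat f\|_{L^p(\T)}.
\]
Note that $\hat1_{[N]}(\alpha)\ll(1+N\|\alpha\|)^{-1}$. We count integer
solutions with the operator
\[
\Lambda(f_1,\ldots,f_s):=N^{n-s}\sum_{\vM\vy=\vzero}\prod_{j=1}^sf_j(y_j)
=N^n\int_{\T^n}\prod_{j=1}^s\hat f_j(\valpha\cdot\vc_j)\,d\valpha.
\]

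\subsection{Quoted results}

\begin{theorem}[Hales--Jewett \cite{HJ}]\label{thmHJ}
For each finite set $\Sigma\ne\emptyset$ and each $r\in\N$, there exists
$H\in\N$ with the following property. Given an $r$-colouring of $\Sigma^H$,
one can find a non-empty $J\subseteq[H]$ and letters $A_h\in\Sigma$
$(h\notin J)$ such that all words which are constant on $J$, and equal $A_h$
at each $h\notin J$, have the same colour.
\end{theorem}

\begin{theorem}[Estimates from Waring's problem]\label{thmWaring}
Let $\eps>0$ and $Y\ge1$, and let $a\in\Z$ and $q\in\N$ be coprime.
\begin{enumerate}[\upshape(i)]
\item If $\psi$ is a real polynomial of degree $d\ge2$ whose leading
coefficient is within $q^{-2}$ of $a/q$, then
\[
\sum_{z\in[Y]}e(\psi(z))\ll_{d,\eps}
Y^{1+\eps}\big(q^{-1}+Y^{-1}+qY^{-d}\big)^{2^{1-d}}.
\]
\item We have $\sum_{x\in[q]}e(ax^k/q)\ll q^{1-1/k}$.
\item If $t=\lfloor k^2/2\rfloor$, then
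$x_1^k+\cdots+x_t^k=x_{t+1}^k+\cdots+x_{2t}^k$ has
$O_\eps(Y^{2t-k+\eps})$ solutions in $[Y]^{2t}$.
\end{enumerate}
\end{theorem}

Part (i) is Weyl's inequality \cite[Lemma 2.4]{Vau}, and (ii) is
\cite[Theorem 4.2]{Vau}. For $k\le4$ we have $2t=2^k$, and (iii) is Hua's
lemma \cite[Lemma 2.5]{Vau}. For $k\ge5$ it is a consequence of Vinogradov's
mean value theorem \cite{BDG}. It is recorded in this form in
\cite[\S1]{Chow}; see also \cite[Corollary 14.7]{Woo}.

\section{Fourier control}\label{secControl}

Call $B\subseteq[s]$ a \emph{basis} if the columns $\vc_j$ $(j\in B)$ form a
basis of $\Q^n$. We make use of condition (I) by choosing a basis with the
greedy algorithm (compare \cite{Edmonds}).

\begin{lemma}[Greedy basis]\label{lemGreedy}
For any $a_1,\ldots,a_s\in[0,1]$, there is a basis $B$ such that
$\prod_{j=1}^sa_j\le\prod_{j\in B}a_j^\lambda$.
\end{lemma}

\begin{proof}
We may assume that no $a_j$ is zero. Put $a_0:=1$, and relabel so that
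$a_1\ge\cdots\ge a_s$. Let $B$ be the basis consisting of those $j$ for
which $\vc_j$ is not in the span of $\vc_1,\ldots,\vc_{j-1}$. For
$0\le i<s$, let $d_i:=|\{j\in B:j>i\}|$. The first $i$ columns have rank
$n-d_i$, so the vectors in the row space which vanish on $[i]$ form a space
of dimension $d_i$. Condition (I) therefore gives $s-i\ge\lambda d_i$, and
\[
\prod_{j=1}^sa_j=\prod_{i=0}^{s-1}\Big(\frac{a_{i+1}}{a_i}\Big)^{s-i}
\le\prod_{i=0}^{s-1}\Big(\frac{a_{i+1}}{a_i}\Big)^{\lambda d_i}
=\prod_{j\in B}a_j^\lambda.\qedhere
\]
\end{proof}

\begin{lemma}[Generalised von Neumann]\label{lemGvN}
If $\|f_j\|_*,\|g_j\|_*\le K$ for all $j\in[s]$, then
\[
\Lambda(f_1,\ldots,f_s)-\Lambda(g_1,\ldots,g_s)\ll_K
\max_j\|\hat f_j-\hat g_j\|_\infty^\eta.
\]
\end{lemma}

\begin{proof}
By telescoping and rescaling, it is enough to show that
$\Lambda(h_1,\ldots,h_s)\ll\prod_j\|\hat h_j\|_\infty^\eta$ whenever
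$\|h_j\|_*\le1$ for all $j$. Lemma \ref{lemGreedy}, applied for each
$\valpha$ to $a_j=|\hat h_j(\valpha\cdot\vc_j)|^{1-\eta}$, gives
\[
|\Lambda(h_1,\ldots,h_s)|\le\Big(\prod_{j=1}^s\|\hat h_j\|_\infty^\eta\Big)
\sum_{\text{bases }B}N^n\int_{\T^n}\prod_{j\in B}
|\hat h_j(\valpha\cdot\vc_j)|^p\,d\valpha.
\]
The map $\valpha\mapsto(\valpha\cdot\vc_j)_{j\in B}$ is a surjective
endomorphism of $\T^n$, so it preserves Haar measure. Each integral is thus
equal to $\prod_{j\in B}\|\hat h_j\|_{L^p(\T)}^p\le N^{-n}$.
\end{proof}

\section{Colourings of polynomials}\label{secPoly}

Let $\cP$ be the set of polynomials in $\Q[T]$ of the form
$T^l+(\text{higher powers of }T)$, where $l\ge0$. We call $l$ the
\emph{order} of such a polynomial. Note that $\cP$ is closed under
multiplication. A \emph{chain} is a tuple $(Z_1,\ldots,Z_m)\in\cP^m$ with
strictly increasing orders. Given a finite set $F\subseteq\Q$ containing
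$0$, the \emph{layers} of the chain are the sets
\[
Z_i+FZ_{i+1}+\cdots+FZ_m\subseteq\cP\qquad(1\le i\le m).
\]

\begin{lemma}[Deuber's theorem in $\cP$]\label{lemDeuber}
Fix $F$ as above and $r\in\N$. For each $m\ge0$ there is a finite set
$\cZ_m$ of chains of length $m$ such that, in any $r$-colouring of $\cP$,
some member of $\cZ_m$ has each of its layers monochromatic.
\end{lemma}

\begin{proof}
For $m=0$, take the empty chain. Given $\cZ_m$, let $\Sigma$ be the union of
the sets $FZ_1+\cdots+FZ_m$ over its members (so $\Sigma=\{0\}$ if $m=0$),
and let $H$ be as in Theorem \ref{thmHJ}. Given an $r$-colouring $\chi$ of
$\cP$, assign to $(A_1,\ldots,A_H)\in\Sigma^H$ the colour
$\chi(1+\sum_hT^hA_h)$. Theorem \ref{thmHJ} yields a monochromatic set
$Z+G\Sigma$, where
\[
Z=1+\sum_{h\notin J}T^hA_h,\qquad G=\sum_{h\in J}T^h.
\]
Choose $(Z_1,\ldots,Z_m)\in\cZ_m$ whose layers are monochromatic for the
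colouring $P\mapsto\chi(GP)$. Then $(Z,GZ_1,\ldots,GZ_m)$ is a chain whose
layers are monochromatic for $\chi$. Only finitely many chains can arise in
this way, and we take these to be $\cZ_{m+1}$.
\end{proof}

The next result is all that we need to know about the linear system. In the
application, $\chi_P$ describes the colouring on the residue class attached
to $P$.

\begin{proposition}[Rado's theorem for a family of colourings]\label{propRado}
Suppose that $\vM$ obeys the columns condition, and let $r\in\N$. There
exist a finite set $\cI\subseteq\cP$ and $\kappa>0$ such that the following
holds for all large $N$. Given colourings $\chi_P:\Z\to[r]$ $(P\in\cI)$,
there are a colour $i$ and a vector $\vP\in\cI^s$ with distinct entries and
$\vM\vP=\vzero$, such that at least $\kappa N^{s-n}$ integer vectors
$\vy\in[\kappa N,(1-\kappa)N]^s$ satisfy
\[
\vM\vy=\vzero,\qquad\chi_{P_1}(y_1)=\cdots=\chi_{P_s}(y_s)=i.
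\]
\end{proposition}

\begin{proof}
For each $t\in[l]$, the columns condition provides $\vv_t\in\ker\vM\subseteq
\Q^s$ which equals $1$ on $J_t$ and $0$ on $J_{t+1}\cup\cdots\cup J_l$.
Extend these to a list $\vv_1,\ldots,\vv_m$ spanning $\ker\vM$, and let $F$
consist of $0$ and all the entries of these vectors. Let $\cE$ be the finite
set of vectors
\[
\vP=Z_1\vv_1+\cdots+Z_m\vv_m,
\]
where $(Z_1,\ldots,Z_m)$ is a subsequence of a member of $\cZ_{rm}$. Then
$\vM\vP=\vzero$, and for $j\in J_t$ the entry $P_j$ lies in the $t$th layer
of $(Z_1,\ldots,Z_m)$. Let $\cI$ be the set of all entries of members of
$\cE$. Among $rm$ monochromatic layers there are $m$ of the same colour, and
passing to a subsequence only shrinks the layers. Hence, by Lemma
\ref{lemDeuber}, every $r$-colouring of $\cI$ makes some $\vP\in\cE$
monochromatic.

We now regard polynomials as linear forms. Let $D$ exceed all the degrees
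occurring in $\cZ_{rm}$, and let $\Delta\in\N$ satisfy
$\Delta\cI\subseteq\Z[T]$. For $P=\sum_{d=0}^{D-1}\gamma_dT^d$ and
$\vu=(u_0,\ldots,u_{D-1})$, put $P[\vu]:=\Delta\sum_d\gamma_du_d$. The
members of a chain are linearly independent. Thus, for each $\vP\in\cE$, the
map
\[
\vu\mapsto\vP[\vu]=Z_1[\vu]\vv_1+\cdots+Z_m[\vu]\vv_m
\]
sends $\Q^D$ onto $\ker\vM$. It follows that the entries of $\vP$ are
distinct. Indeed, otherwise two coordinates would agree throughout
$\ker\vM$, and the row space would contain a vector with support of size
$2$, contrary to (I).

If $\tau>0$ is small and $\vu=(\tau,\tau^2,\ldots,\tau^D)$, then
$P[\vu]=\Delta\tau P(\tau)\in(0,1)$ for all $P\in\cI$. So there are
$\kappa>0$ and a cube $\Omega\subseteq\R^D$ on which all these forms take
values in $[\kappa,1-\kappa]$. Each of the $\gg_rN^D$ integer points
$\vu\in N\Omega$ defines a colouring $P\mapsto\chi_P(P[\vu])$ of $\cI$. By
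the pigeonhole principle, some $\vP\in\cE$ is monochromatic, in one and the
same colour $i$, for $\gg_rN^D$ of these points. Each fibre of
$\vu\mapsto\vP[\vu]$ contains $O_r(N^{D-(s-n)})$ of them, so we obtain
$\gg_rN^{s-n}$ suitable vectors $\vy=\vP[\vu]$. Decreasing $\kappa$ if
necessary completes the proof.
\end{proof}

\section{The \texorpdfstring{$W$}{W}-trick}\label{secW}

Let $w\ge k$ be an integer, and put $U:=k\cdot w!$. The primes dividing $U$
are exactly those not exceeding $w$.

\begin{definition}[Admissible polynomial]
A polynomial $\phi$ with non-negative integer coefficients is
\emph{$w$-admissible} if its reduction modulo each prime $\ell\le w$ has
degree exactly one, and
\begin{equation}\label{eqnAdm}
W\phi(z)+b=(Vz+\xi)^k
\end{equation}
for some $b\in\Z$ and $V,W,\xi\in\N$ such that $VW$ has no prime factor
larger than $w$.
\end{definition}

\subsection{Residue classes}

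\begin{lemma}[Specialisation]\label{lemSpec}
Let $\cI\subseteq\cP$ be finite, and let $w$ be large in terms of $\cI$.
There exists $W\in\N$ such that the numbers $b_P:=P(U^k)$ $(P\in\cI)$ are
integers, no two congruent modulo $W$, and such that for each $P\in\cI$ some
$w$-admissible polynomial $\phi_P$ satisfies \eqref{eqnAdm} with this $W$
and with $b=b_P$.
\end{lemma}

\begin{proof}
For large $w$ the $b_P$ are distinct, and $w!$ clears all denominators in
$\cI$. Since $kU\cdot w!$ divides $U^k$, a polynomial $P\in\cI$ of order $l$
has $b_P=U^{kl}(1+kUt)$ for some $t\in\Z$. Take $W:=kU^{L+1}$, with $L$ so
large that the $b_P$ are incongruent modulo $W$ and $L\ge kl$ for every such
$l$. Fix $P$, and let $H:=U^{L-kl}$. The polynomial
\[
\psi(z):=\frac{(Uz+1)^k-1}{kU}\in z+w!\,\Z[z]
\]
permutes the residues modulo $H$, since $\psi(z)-\psi(z')$ is the product of
$z-z'$ and an integer coprime to $U$. We can thus choose $z_0\in\N$ with
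$\psi(z_0)\equiv t\pmod H$ and $\psi(z_0)\ge t$. Then
$\phi_P(z):=(\psi(Hz+z_0)-t)/H$ has non-negative coefficients, lies in
$\Z+z+w!\,\Z[z]$, and satisfies
\[
W\phi_P(z)+b_P=U^{kl}\big(1+kU\psi(Hz+z_0)\big)
=\big(U^l(UHz+Uz_0+1)\big)^k.\qedhere
\]
\end{proof}

\subsection{Pseudorandomness}
For the rest of this section, $\phi$ is $w$-admissible and $N$ is large in
terms of $w$ and $\phi$. Define
\[
\nu_\phi(y):=\begin{cases}
\phi'(z),&\text{if }y=\phi(z)\le N\text{ for some }z\in\N;\\
0,&\text{otherwise.}
\end{cases}
\]
This weight is supported on $[N]$ and is $O_\phi(N^{1-1/k})$. The point of
the next two lemmas is that their implied constants do not depend on $w$ or
$\phi$. Let $\sigma:=(k2^{k+1})^{-1}$.

\begin{lemma}[Fourier decay]\label{lemDecay}
We have $\|\hat\nu_\phi-\hat1_{[N]}\|_\infty\ll w^{-1/k}$. Moreover, for each
$\alpha\in\T$ there exist $q\le N^{1/2}$ and $a\in[q]$ such that
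\begin{equation}\label{eqnPoint}
\hat\nu_\phi(\alpha)\ll\frac{q^{-1/k}}{1+N\|\alpha-a/q\|}+N^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the leading coefficient of $\phi$, let $Q:=N^{1/(2k)}$, and define
$Y>0$ by $\phi(Y)=N$. Thus $Y\asymp_\phi Q^2$ and
$\hat\nu_\phi(\alpha)=N^{-1}\sum_{z\in[Y]}\phi'(z)e(\alpha\phi(z))$.

Suppose first that $\|q\alpha\|>Q/N$ for all $q\in[AQ]$. Dirichlet's theorem
gives a reduced fraction $a/q$ with $q\le N/Q$ and $|qA\alpha-a|\le Q/N$,
and necessarily $q>Q$. By Weyl's inequality and partial summation,
$\hat\nu_\phi(\alpha)\ll_{\phi,\eps}N^\eps Q^{-2^{1-k}}=N^{\eps-2\sigma}$.
Also $\hat1_{[N]}(\alpha)\ll1/Q$, since $\|\alpha\|>Q/N$. Both assertions
follow for such $\alpha$.

Otherwise $\alpha=a/q+\beta$, where $(a,q)=1$, $q\le AQ\le N^{1/2}$, and
$q|\beta|\le Q/N$. The supremum and total variation of
$\phi'(z)e(\beta\phi(z))$ on $[0,Y]$ are $O_\phi(NQ^{-2}(1+N|\beta|))$, and
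its integral is $N\hat1_{[N]}(\beta)+O_\phi(Q)$. Comparing the sum over each
residue class modulo $q$ with this integral, we obtain
\begin{equation}\label{eqnMajor}
\hat\nu_\phi(\alpha)=S\cdot\hat1_{[N]}(\beta)+O_\phi(1/Q),\qquad
S:=\frac1q\sum_{z\in[q]}e\Big(\frac{a\phi(z)}q\Big).
\end{equation}
If some prime $\ell\le w$ divides $q$, then
$\phi(z+q/\ell)\equiv\phi(z)+\phi'(0)q/\ell\pmod q$ by admissibility. Hence
$S=e(a\phi'(0)/\ell)S$, and so $S=0$. If there is no such prime, then $V$
and $W$ are invertible modulo $q$, and \eqref{eqnAdm} and Theorem
\ref{thmWaring}(ii) give $S\ll q^{-1/k}$. This proves \eqref{eqnPoint}.

When $q=1$, the first assertion is immediate from \eqref{eqnMajor}. When
$q>1$, it follows from the bounds $S\ll w^{-1/k}$ and
$\hat1_{[N]}(\alpha)\ll q/N$, the latter holding because
$\|\alpha\|\ge1/(2q)$.
\end{proof}

\begin{lemma}[Restriction estimate]\label{lemRest}
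If $|f|\le\nu_\phi$, then $\|f\|_*\ll1$.
\end{lemma}

\begin{proof}
Lemma \ref{lemDecay} gives $\|\hat f\|_\infty\le\hat\nu_\phi(0)\ll1$, so we
need only show that $\int_\T|\hat f|^p\ll1/N$. Let $t=\lfloor k^2/2\rfloor$.
By orthogonality, \eqref{eqnAdm}, and Theorem \ref{thmWaring}(iii), we have
$\int_\T|\hat f|^{2t}\ll_{\phi,\eps}N^{\eps-1}$. Since $p>2t$, the set on
which $|\hat f|\le N^{-\sigma/3}$ contributes at most $1/N$.

As $p>2k$, we can fix $\gamma\in(k,2k)$ and an integer $h\ge2$ with
$p_1:=2\gamma h/(h-1)<p$. Let $\delta\ge N^{-\sigma/3}$, and let $\mu$ be
the measure of $E:=\{\alpha:|\hat f(\alpha)|>\delta\}$. By dyadic summation
over $\delta$, it suffices to prove that
\begin{equation}\label{eqnLevel}
N\mu\ll\delta^{-p_1}.
\end{equation}
Write $|\hat f|=\omega\hat f$ on $E$, where $|\omega|=1$. The
Cauchy--Schwarz inequality gives
\[
\delta^2\mu^2\le\Big(\frac1N\sum_y\nu_\phi(y)
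\Big|\int_E\omega(\alpha)e(\alpha y)\,d\alpha\Big|\Big)^2
\ll\iint_{E\times E}|\hat\nu_\phi(\alpha-\alpha')|\,d\alpha\,d\alpha',
\]
and so, by H\"older's inequality,
\begin{equation}\label{eqnTT}
\delta^{2\gamma}\mu^2\ll
\iint_{E\times E}|\hat\nu_\phi(\alpha-\alpha')|^\gamma\,d\alpha\,d\alpha'.
\end{equation}

Let $\rho(m):=N^{-1}\exp(-|m|/N)$. The formula for the Poisson kernel shows
that $\sum_{m\in\Z}\rho(m)e(m\beta)$ is positive and
$\gg(1+N\|\beta\|)^{-2}$. Since $\gamma\ge2$, summing over all possible $a$
and $q$ in \eqref{eqnPoint} gives
\[
|\hat\nu_\phi(\alpha)|^\gamma\ll N^{-\sigma\gamma}
+\sum_{m\in\Z}\rho(m)D(m)e(m\alpha),\qquad
D(m):=\sum_{q\mid m,\ q\le N^{1/2}}q^{1-\gamma/k}.
\]
The term $m=0$ is at most $N^{-1/2}\le N^{-\sigma\gamma}$, which is
negligible compared with $\delta^{2\gamma}$. Writing
$u(m):=\int_Ee(m\alpha)\,d\alpha$, we deduce from \eqref{eqnTT} that
\begin{equation}\label{eqnDiv}
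\delta^{2\gamma}\mu^2\ll\sum_{m\ne0}\rho(m)D(m)|u(m)|^2.
\end{equation}
The sum of $\rho$ over the non-zero multiples of $d$ is at most $2/d$.
Hence, with $\tau$ denoting the divisor function,
\[
\sum_{m\ne0}\rho(m)D(m)^h\le2\sum_{q_1,\ldots,q_h}
\frac{(q_1\cdots q_h)^{1-\gamma/k}}{\operatorname{lcm}(q_1,\ldots,q_h)}
\le2\sum_{d=1}^\infty\frac{\tau(d)^h}{d^{\gamma/k}}\ll1.
\]
Finally, $|u(m)|\le\mu$ and $\sum_m\rho(m)|u(m)|^2\le\mu/N$ by Parseval's
identity. Applying H\"older's inequality to \eqref{eqnDiv} now gives
$\delta^{2\gamma}\mu^2\ll\mu^{2/h}(\mu/N)^{1-1/h}$, which rearranges to
\eqref{eqnLevel}.
\end{proof}

\section{Transference}\label{secTransfer}

We first replace a partition of $\nu_\phi$ by bounded functions, at least
one of which is large at each point of a long interval.

\begin{lemma}[Dense models]\label{lemModel}
Let $0<\eps<1/2$ and $r\in\N$, and let $w$ be large in terms of $\eps$ and
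$r$. Let $\phi$ be $w$-admissible, and let $N$ be large in terms of all
these data. If $\nu_\phi=f_1+\cdots+f_r$ with $f_i\ge0$, then there are
functions $g_i:\Z\to[0,2]$, supported on $(-N,2N]$, such that
\[
\|g_i\|_*\ll1,\qquad\|\hat f_i-\hat g_i\|_\infty\ll\eps,\qquad
g_1+\cdots+g_r\ge\tfrac12\ \text{ on }[\eps N,(1-\eps)N].
\]
\end{lemma}

\begin{proof}
Let $R$ be a maximal $1/N$-separated subset of
$\{\alpha:\max_i|\hat f_i(\alpha)|\ge\eps\}$. Each $\hat f_i$ has derivative
$O(N)$, so the points of $R$ have disjoint neighbourhoods which each
contribute $\gg\eps^{p+1}/N$ to $\sum_i\int_\T|\hat f_i|^p$. Thus
$|R|\ll_{\eps,r}1$ by Lemma \ref{lemRest}. By the pigeonhole principle there
is a set $B\subseteq[\eps N]$, with $|B|\gg_{\eps,r}N$, such that
$\|(h-h')\theta\|\le\eps$ for all $h,h'\in B$ and $\theta\in R$. Define
\[
f^B(y):=\frac1{|B|^2}\sum_{h,h'\in B}f(y+h-h'),\qquad g_i:=f_i^B.
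\]
Passing from $f$ to $f^B$ multiplies the Fourier transform by
$K(\alpha):=|B|^{-2}|\sum_{h\in B}e(h\alpha)|^2\in[0,1]$, so
$\|g_i\|_*\le\|f_i\|_*\ll1$. If $|\hat f_i(\alpha)|\ge\eps$, then $\alpha$
is within $1/N$ of $R$, whence $K(\alpha)=1+O(\eps)$. This proves that
$\|\hat f_i-\hat g_i\|_\infty\ll\eps$.

Since $\int_\T K=1/|B|$, Fourier inversion and Lemma \ref{lemDecay} give
\[
\big\|\nu_\phi^B-1_{[N]}^B\big\|_\infty\le
\frac N{|B|}\|\hat\nu_\phi-\hat1_{[N]}\|_\infty\ll_{\eps,r}w^{-1/k},
\]
which is at most $1/2$ for large $w$. It remains to note that
$\nu_\phi^B=\sum_ig_i$, and that $1_{[N]}^B\le1$, with equality on
$[\eps N,(1-\eps)N]$.
\end{proof}

\subsection{Monochromatic solutions}

\begin{proof}[Proof of Theorem \ref{thmCount}]
We choose parameters in the following order. Take $\cI$ and $\kappa$ from
Proposition \ref{propRado}. Let $\eps<\kappa$ be small in terms of $\kappa$
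and $r$, and let $w$ be large in terms of $\cI$, $\eps$, and $r$. Take $W$,
$b_P$, and $\phi_P$ from Lemma \ref{lemSpec}. All of these depend only on
$k$, $\vM$, and $r$. Finally, let $X$ be large, and put
$N:=\lfloor X^k/(2W)\rfloor$.

Suppose that $[X]$ is $r$-coloured. If $\nu_{\phi_P}(y)\ne0$, then
$Wy+b_P=x^k$ for some $x\in[X]$. Let $f_{P,i}$ be the restriction of
$\nu_{\phi_P}$ to those $y$ for which $x$ has colour $i$. For each
$P\in\cI$, Lemma \ref{lemModel} provides models $g_{P,1},\ldots,g_{P,r}$.
Let $\chi_P(y)$ be an index $i$ which maximises $g_{P,i}(y)$. The maximum is
at least $1/(2r)$ whenever $y\in[\kappa N,(1-\kappa)N]$.

Apply Proposition \ref{propRado} to the colourings $\chi_P$ to obtain $\vP$
and $i$. By Lemmas \ref{lemGvN} and \ref{lemRest},
\[
\Lambda(f_{P_1,i},\ldots,f_{P_s,i})
=\Lambda(g_{P_1,i},\ldots,g_{P_s,i})+O(\eps^\eta)
\ge\kappa(2r)^{-s}-O(\eps^\eta)\gg_r1.
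\]
The weights are $O_r(N^{1-1/k})$, so there are $\gg_rN^{s/k-n}\gg_rX^{s-kn}$
vectors $\vy$ contributing to the left-hand side. Each determines a
different vector $\vx\in[X]^s$, with all entries of colour $i$, through the
equations $x_j^k=Wy_j+b_{P_j}$. This vector solves \eqref{eqnSys}, because
\[
W\vM\vy+\vM\vP(U^k)=\vzero.
\]
Its entries are distinct, because their $k$th powers lie in distinct classes
modulo $W$.
\end{proof}

\subsection{Solutions in dense sets}
For Theorem \ref{thmDens} we replace Proposition \ref{propRado} by the
following linear result \cite[Theorem 2]{FGR}, as Chapman does. If the
columns of $\vM$ sum to $\vzero$ and $\vM\vy=\vzero$ has a non-trivial
solution, then for large $N$ any $\delta N$ elements of $[N]$ contain
$\gg_\delta N^{s-n}$ solutions. A non-trivial solution exists here since, by
(I), no two coordinates agree throughout $\ker\vM$.

\begin{proof}[Proof of Theorem \ref{thmDens}]
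Choose $\eps$ small, then $w$ large, and then $X$ large. Let $A\subseteq[X]$
have size at least $\delta X$. The set $\N$ is partitioned by the
progressions $\{\zeta(Uz+\xi):z\ge0\}$, where $\zeta$ has no prime factor
larger than $w$ and $\xi\in[U]$ is coprime to $U$. Since $\sum1/\zeta$
converges, a finite collection of them, depending only on $\delta$ and $w$,
covers all but $\delta X/2$ elements of $[X]$. Hence $A$ contains a
proportion at least $\delta/2$ of the terms in $[X]$ of one of these
progressions. Let those terms be given by $0\le z\le Y$, where $Y\in\N$, and
put
\[
\phi(z):=\frac{(\zeta Uz+\zeta\xi)^k-(\zeta\xi)^k}{kU\zeta^k}
\in\xi^{k-1}z+w!\,\Z[z],\qquad N:=\phi(Y).
\]
Then $\phi$ is $w$-admissible. Let $f$ be the restriction of $\nu:=\nu_\phi$
to those $\phi(z)$ with $\zeta(Uz+\xi)\in A$. As $\phi'$ is increasing,
$\hat f(0)\ge\phi(\delta Y/3)/N\ge(\delta/3)^k$.

Let $g$ be the model of $f$ obtained by applying Lemma \ref{lemModel} to
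$\nu=f+(\nu-f)$. Then $\hat g(0)\gg\delta^k$, so $g\gg\delta^k$ at
$\gg\delta^kN$ points of $(-N,2N]$. The linear result and translation
invariance give $\Lambda(g,\ldots,g)\gg_\delta1$, and Lemma \ref{lemGvN}
then gives $\Lambda(f,\ldots,f)\gg_\delta1$.

It remains to discard trivial solutions, say those with $y_1=y_2$. Writing
$\nu_\beta(y):=\nu(y)e(\beta y^2)$, we see from Lemma \ref{lemGvN} that they
contribute at most
\[
\int_0^1\Lambda(\nu_\beta,\nu_{-\beta},\nu,\ldots,\nu)\,d\beta
\ll\int_0^1\|\hat\nu_\beta\|_\infty^\eta\,d\beta.
\]
The leading coefficient of $\beta\phi^2+\alpha\phi$ does not depend on
$\alpha$. For almost every $\beta$, it has a continued fraction convergent
with denominator in $[Y^{1/2},Y]$ for all large $Y$. Weyl's inequality in
degree $2k$ and partial summation then show that
$\|\hat\nu_\beta\|_\infty\to0$ as $N\to\infty$, so the integral tends to
zero by bounded convergence. The non-trivial solutions therefore contribute
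$\gg_\delta1$ to $\Lambda(f,\ldots,f)$. Removing the weights as before, and
using that the columns sum to $\vzero$, we obtain $\gg_\delta X^{s-kn}$
non-trivial solutions to \eqref{eqnSys} in $A$.
\end{proof}

\end{document}
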